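\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\Cc}{C_{\mathsf c}}
\newcommand{\Cb}{C_{\mathsf b}}
\newcommand{\be}{\mathsf B}
\newcommand{\we}{\mathsf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}{\operatorname{av}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\exend}{\hfill$\Diamond$}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

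\begin{document}

\title[Pure point diffraction via Bessel's identity]
{Pure point diffraction and almost periodicity\\ via Bessel's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A60, 43A25, 52C23}
\keywords{Pure point diffraction, consistent phase property, mean,
Besicovitch and Weyl almost periodicity}

\begin{abstract}
Lenz, Spindeler and Strungaru characterized three forms of pure point
diffraction of a translation bounded measure by mean, Besicovitch and Weyl
almost periodicity. We give a short proof of all three characterizations, for
arbitrary van Hove sequences in $\sigma$-compact, locally compact Abelian
groups. The central step is a formula for the distance of a smoothed measure
from the trigonometric polynomials. We use neither completeness of
Besicovitch spaces, nor unitary representations, nor the theory of Bohr
almost periodic functions.
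\end{abstract}

\maketitle

\section*{Introduction}

This article is about the link between pure point diffraction and almost
periodicity. In the framework of Hof \cite{Hof} and Schlottmann \cite{Sch}, a
solid is described by a translation bounded measure $\mu$ on a
$\sigma$-compact, locally compact Abelian group $G$. Averaging along a van
Hove sequence $\cA$ leads to the autocorrelation $\gamma$, whose Fourier
transform $\widehat\gamma$ records the diffraction intensities, and to the
Fourier--Bohr coefficients $a_\chi$, which also carry phases. Precise
definitions follow in Sections~\ref{sec:prelim} and~\ref{sec:seminorms}.
The properties of interest are these:
\begin{itemize}
\item[(P1)] $\gamma$ exists along $\cA$, and $\widehat\gamma$ is pure point.
\item[(P2)] $a_\chi$ exists along $\cA$ for every $\chi\in\widehat G$.
\item[(P3)] $\widehat\gamma(\{\chi\})=|a_\chi|^2$ for every
$\chi\in\widehat G$ (the \emph{consistent phase property}).
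\end{itemize}
Which measures satisfy (P1)? Which satisfy all three properties? Which do so
for every choice of $\cA$? These questions, the last two of which stem from
Lagarias' survey \cite{Lag}, were answered by Lenz, Spindeler and Strungaru.

\begin{main}[{\cite[Results 1--3]{LSS}}]
Let $\mu$ be a translation bounded measure on $G$, and let $\cA$ be a van
Hove sequence.
\begin{itemize}
\item[(a)] Suppose that $\gamma$ exists along $\cA$. Then, $\widehat\gamma$
is pure point if and only if $\mu$ is mean almost periodic along $\cA$.
\item[(b)] Properties {\rm(P1)--(P3)} hold along $\cA$ if and only if $\mu$
is Besicovitch almost periodic along $\cA$.
\item[(c)] Properties {\rm(P1)--(P3)} hold along every van Hove sequence if
and only if $\mu$ is Weyl almost periodic along $\cA$. In this case, $\gamma$
and the $a_\chi$ are the same for all van Hove sequences.
\end{itemize}
In each part, almost periodicity may be taken with any exponent
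$1\le p<\infty$.
\end{main}

Our aim is a simpler proof of this theorem. Special cases of (a) appear in
the work of Queff\'elec \cite{Que}, Baake and Moody \cite{BM} and Gou\'er\'e
\cite{Gou}. For bounded sequences, a characterization of type (b) goes back
to Bellow and Losert \cite{BL}.

The main simplification concerns (b), on which (c) rests. The proof in
\cite{LSS} shows that the Besicovitch space is complete and equips it with a
translation action. It then develops $\cA$-representations and their spectral
theorem, obtains pure point spectrum from the representation version of (a),
and identifies the eigenfunctions as multiples of characters. We replace all
these steps by the formula
\begin{equation}\label{eq:star}
\inf_{P}\|\mu*\varphi-P\|_{\be,2,\cA}^2
=(\gamma*\varphi*\widetilde\varphi)(0)
-\sum_{\chi\in\widehat G}|\widehat\varphi(\chi)|^2\,|a_\chi|^2 ,
\tag{$\star$}
\end{equation}
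where $P$ runs through the trigonometric polynomials. It comes from expanding
a square. The left side vanishes for all test functions $\varphi$ exactly
when $\mu$ is Besicovitch almost periodic. The right side vanishes for all
$\varphi$ exactly when $\sum|a_\chi|^2\delta_\chi$ satisfies the equation
that \emph{defines} $\widehat\gamma$. So, pure pointedness and (P3) arrive
together, both implications are proved at once, and (a) is not needed.

For (c), we follow \cite{LSS} in showing that Weyl almost periodicity means
Besicovitch almost periodicity along every van Hove sequence. There, this
passes through amenability and a second, uniform Parseval theory. Here, we
interlace two van Hove sequences and see directly that the error
$\mu*\varphi-P$ has the same Weyl and Besicovitch seminorm.

For (a), we start from the same identity as the second of the two proofs in
\cite{LSS}. That proof goes on with Krein's inequality and quotes the theorem
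of Wiener and Eberlein \cite{Ebe} that a finite measure is pure point
precisely when its Fourier transform is Bohr almost periodic. We finish
instead with a pigeonhole argument and the averaging behind Wiener's lemma,
both of which are classical and are given in full. A further approach to pure
point diffraction, again via unitary representations, is due to Lenz and
Strungaru \cite{LS1}.

The individual tools are not new. A Parseval criterion for Besicovitch almost
periodic \emph{functions} is in \cite{LSS}, with sufficiency shown by
expanding a square and necessity drawn from the Hilbert space theory. Lenz
and Strungaru \cite{LS2} recently expanded the autocorrelation of
$\mu-c\chi$, for a single character $\chi$, to obtain
$\widehat\gamma(\{\chi\})\ge|a_\chi|^2$. These are the closest precursors of
\eqref{eq:star} that we know. What we add is that \eqref{eq:star} and the
uniqueness of $\widehat\gamma$ make spectral theory unnecessary, and the
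shortcut in (c). The machinery of \cite{LSS} has other uses, for instance for
measures that are not translation bounded, which we do not address. Beyond
the definition of $\widehat\gamma$, we only use elementary integration theory
and the Weierstrass approximation theorem.

Section~\ref{sec:prelim} expresses $\gamma$ and $a_\chi$ through means of
functions, and Section~\ref{sec:seminorms} introduces the three kinds of
almost periodicity. Sections~\ref{sec:mean}, \ref{sec:bes} and~\ref{sec:weyl}
prove (a), (b) and (c), respectively.

\section{Preliminaries: averages, autocorrelation and Fourier--Bohr
coefficients}\label{sec:prelim}

In this section, we fix the notation and pass from measures to functions.

\subsection{The setting}
We write $|A|$ and $\mathrm dt$ for Haar measure on $G$, and $\widehat G$ for
the dual group. The bounded continuous functions form the space $\Cb(G)$. It
contains the space $\Cc(G)$ of continuous functions with compact support and
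the span $\cT$ of $\widehat G$, whose elements are the \emph{trigonometric
polynomials}. We set $\tau_tf=f(\cdot-t)$,
$\widetilde f=\overline{f(-\,\cdot)}$ and
$\widehat\varphi(\chi)=\int\overline\chi\varphi\dd t$. The open sets
$\{\widehat\varphi\ne0\}$, $\varphi\in\Cc(G)$, cover $\widehat G$, as one sees
by taking $\varphi=\chi\psi$ with $\int\psi\dd t=1$.

All measures are Radon measures, and
$\widetilde\mu(\varphi)=\overline{\mu(\widetilde\varphi)}$. A positive measure
$\sigma$ on $\widehat G$ is \emph{pure point} if
$\sigma=\sum_\chi\sigma(\{\chi\})\delta_\chi$. Throughout, $\mu$ is a complex
measure on $G$ that is \emph{translation bounded}, meaning that
\[
C_K:=\sup_{t\in G}|\mu|(t+K)<\infty\qquad\text{for all compact }K\subseteq G.
\]
Then, $(\mu*\varphi)(t)=\int\varphi(t-s)\dd\mu(s)$ is bounded and uniformly
continuous for $\varphi\in\Cc(G)$.

\subsection{Averages}
A \emph{van Hove sequence} $\cA=(A_n)$ consists of non-empty, open,
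relatively compact sets with $|\partial^KA_n|/|A_n|\to0$ for every compact
$K$, where
\[
\partial^KA=\bigl(\overline{A+K}\setminus A\bigr)\cup
\bigl(((G\setminus A)-K)\cap\overline A\bigr).
\]
If $(A_n)$ and $(B_n)$ are van Hove sequences, so are $(x_n+A_n)$, for any
$x_n\in G$, and the \emph{interlaced} sequence $A_1,B_1,A_2,B_2,\dots$.
For $h\in\Cb(G)$, we write
\[
\av_A(h)=\frac1{|A|}\int_Ah\dd t,\qquad
M_\cA(h)=\lim_{n\to\infty}\av_{A_n}(h)\quad\text{(if the limit exists)}.
\]
Let $K=-K$ be compact and $k\in K$. The definition of $\partial^KA$ gives
\begin{equation}\label{eq:boundary}
1_A(t+k)=1_A(t)\qquad\text{for all }t\notin\partial^KA,
\end{equation}
and therefore
\begin{equation}\label{eq:shift}
|\av_A(\tau_kh)-\av_A(h)|\le\|h\|_\infty\,|\partial^KA|/|A|.
\end{equation}
For a character $\chi$, this yields $(\overline{\chi(k)}-1)\av_{A_n}(\chi)\to0$
for every $k\in G$. Hence, the characters are orthonormal:
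\begin{equation}\label{eq:orth}
M_\cA(\chi\overline\xi)=\begin{cases}1,&\chi=\xi,\\0,&\chi\ne\xi.\end{cases}
\end{equation}

\subsection{Diffraction}
Let $\mu_n$ be the restriction of $\mu$ to $A_n$, and let
$\gamma_n=|A_n|^{-1}\mu_n*\widetilde{\mu_n}$. The \emph{autocorrelation} and
the \emph{Fourier--Bohr coefficients} of $\mu$ along $\cA$ are the limits
\[
\gamma=\lim_{n\to\infty}\gamma_n\quad\text{(vaguely)},\qquad
a_\chi=\lim_{n\to\infty}\frac1{|A_n|}\int_{A_n}\overline\chi\dd\mu ,
\]
whenever they exist. The measure $\gamma$ is positive definite, that is,
$(\gamma*\varphi*\widetilde\varphi)(0)\ge0$ for all $\varphi\in\Cc(G)$; see
\eqref{eq:quad} below. For any positive definite $\gamma$, there is
\emph{exactly one} positive measure $\widehat\gamma$ on $\widehat G$ with
\begin{equation}\label{eq:FT}
(\gamma*\varphi*\widetilde\varphi)(0)
=\int_{\widehat G}|\widehat\varphi|^2\dd\widehat\gamma
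\qquad\text{for all }\varphi\in\Cc(G),
\end{equation}
see \cite[\S4]{BF}. This is the definition of the \emph{diffraction measure}
$\widehat\gamma$.

The next statement is known \cite{LSS}. We obtain both parts from one
boundary comparison, which is used in \cite{LS1} for the first part.

\begin{prop}[From measures to functions]\label{prop:dict}\leavevmode
\begin{itemize}
\item[(a)] The autocorrelation exists along $\cA$ if and only if
$M_\cA(|\mu*\varphi|^2)$ exists for all $\varphi\in\Cc(G)$. This mean then
equals $(\gamma*\varphi*\widetilde\varphi)(0)$.
\item[(b)] The coefficient $a_\chi$ exists along $\cA$ if and only if
$M_\cA((\mu*\varphi)\overline\chi)$ exists for all $\varphi\in\Cc(G)$. This
mean then equals $\widehat\varphi(\chi)a_\chi$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\varphi$ be supported in the compact set $K=-K$. The functions
$\mu_n*\varphi$ and $1_{A_n}\cdot(\mu*\varphi)$ are bounded by
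$C_K\|\varphi\|_\infty$, and by \eqref{eq:boundary} they agree off
$\partial^KA_n$. As $n\to\infty$, we thus have
\begin{align}
(\gamma_n*\varphi*\widetilde\varphi)(0)
&=\frac1{|A_n|}\int_G|\mu_n*\varphi|^2\dd t
=\av_{A_n}\bigl(|\mu*\varphi|^2\bigr)+o(1),\label{eq:quad}\\
\frac{\widehat\varphi(\chi)}{|A_n|}\int_{A_n}\overline\chi\dd\mu
&=\frac1{|A_n|}\int_G(\mu_n*\varphi)\overline\chi\dd t
=\av_{A_n}\bigl((\mu*\varphi)\overline\chi\bigr)+o(1).\label{eq:lin}
\end{align}
Since $\varphi$ can be chosen with $\widehat\varphi(\chi)\neq0$, this proves
everything except the `if' part of (a).

So, let all the means $M_\cA(|\mu*\varphi|^2)$ exist. By \eqref{eq:quad} and
polarization, $\gamma_n(\varphi*\psi)$ converges for all
$\varphi,\psi\in\Cc(G)$. Applying \eqref{eq:lin} to $|\mu|$, with $\chi=1$
and $\int\varphi\dd t=1$, shows that $D:=\sup_n|\mu|(A_n)/|A_n|$ is finite.
For $u\in\Cc(G)$ supported in a compact set $L$, we get
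\[
|\gamma_n(u)|\le\frac1{|A_n|}\int_{A_n}\int_G|u(s-t)|\dd|\mu|(s)\dd|\mu|(t)
\le D\,C_L\|u\|_\infty .
\]
Every $\varphi\in\Cc(G)$ is a uniform limit of functions $\varphi*\psi$
supported in one compact set. Hence, $\gamma_n(\varphi)$ converges. The
limit functional obeys the same bound, so it is a measure.
\end{proof}

\section{The seminorms and the three kinds of almost periodicity}
\label{sec:seminorms}

In this section, we recall the notions of \cite{LSS} and reduce them to the
exponent $2$. For $h\in\Cb(G)$ and $1\le p<\infty$, the \emph{Besicovitch}
and \emph{Weyl seminorms} are
\[
\|h\|_{\be,p,\cA}=\limsup_{n\to\infty}\av_{A_n}(|h|^p)^{1/p},\qquad
\|h\|_{\we,p,\cA}=\limsup_{n\to\infty}\,\sup_{x\in G}\,
\av_{x+A_n}(|h|^p)^{1/p}.
\]
A set $S\subseteq G$ is \emph{relatively dense} if $S+K=G$ for some compact
$K$.

\begin{definition}[Almost periodic functions and measures]\label{def:ap}
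Along $\cA$, a bounded and uniformly continuous function $f$ is
\begin{itemize}
\item \emph{mean $p$-almost periodic} if
$\{t:\|f-\tau_tf\|_{\be,p,\cA}<\eps\}$ is relatively dense for all $\eps>0$;
\item \emph{Besicovitch $p$-almost periodic} if
$\inf_{P\in\cT}\|f-P\|_{\be,p,\cA}=0$;
\item \emph{Weyl $p$-almost periodic} if
$\inf_{P\in\cT}\|f-P\|_{\we,p,\cA}=0$.
\end{itemize}
The measure $\mu$ has one of these properties if $\mu*\varphi$ has it for all
$\varphi\in\Cc(G)$.\exend
\end{definition}

The cut-off in the next proof is taken from \cite{LSS}. The Weierstrass
theorem takes the place of Bohr's approximation theorem.

\begin{lemma}[The exponent is irrelevant]\label{lem:p}
None of the properties in Definition~\ref{def:ap} depends on $p$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_p$ stand for either seminorm. Then,
\[
\|h\|_1\le\|h\|_p\qquad\text{and}\qquad
\|h\|_p^p\le\|h\|_\infty^{p-1}\|h\|_1 .
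\]
Taking $h=f-\tau_tf$ settles mean almost periodicity. For the other two
notions, it remains to see that approximants for $\|\cdot\|_1$ can be chosen
uniformly bounded. Let $P\in\cT$ satisfy $\|f-P\|_1<\eps\le1$, and let $c$ be
the nearest point projection of $\CC$ onto the disc
$\{|z|\le\|f\|_\infty\}$. Then, $|f-c\circ P|\le|f-P|$. By the Weierstrass
theorem, there is a polynomial $q$ in $z$ and $\overline z$ with
$|q-c|<\eps$ on the bounded set $P(G)$. Now, $Q=q\circ P$ lies in $\cT$ and
satisfies $\|f-Q\|_1<2\eps$ and $\|f-Q\|_\infty\le2\|f\|_\infty+1$.
\end{proof}

From now on, we take $p=2$ and omit it from the notation.

\section{Mean almost periodicity and pure point diffraction}\label{sec:mean}

In this section, we prove part (a) of the Main Theorem. We first treat a
single finite measure on the dual group.

\begin{lemma}[Atoms and almost periods]\label{lem:wiener}
Let $\sigma$ be a finite positive measure on $\widehat G$, and set
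$d(t)=\bigl(\int|1-\chi(t)|^2\dd\sigma(\chi)\bigr)^{1/2}$. Then, $\sigma$ is
pure point if and only if $\{t:d(t)<\eps\}$ is relatively dense for all
$\eps>0$.
\end{lemma}

\begin{proof}
$\Longrightarrow$: Given $\eta>0$, choose a finite $F\subseteq\widehat G$ with
$\sigma(\widehat G\setminus F)<\eta$. The map $t\mapsto(\chi(t))_{\chi\in F}$
has totally bounded range in $\CC^F$. So, there is a finite $K\subseteq G$
such that each $t\in G$ admits a $k\in K$ with $|\chi(t)-\chi(k)|^2<\eta$ for
all $\chi\in F$. Then, $d(t-k)^2\le\eta\,\sigma(\widehat G)+4\eta$, which is
less than $\eps^2$ for small $\eta$.

\smallskip
\noindent$\Longleftarrow$: Let $\rho$ be $\sigma$ with its atoms removed, and
suppose that $m=\rho(\widehat G)>0$. Set $g(t)=\int\chi(t)\dd\rho(\chi)$. We
use Fubini's theorem and dominated convergence twice. Together with
\eqref{eq:orth}, they give first $M_\cA(g\overline\xi)=\rho(\{\xi\})=0$ for
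all $\xi\in\widehat G$, and then
\begin{equation}\label{eq:wiener}
M_\cA(|g|^2)=\int_{\widehat G}M_\cA(g\overline\xi)\dd\rho(\xi)=0 .
\end{equation}
The function $d$ is continuous and subadditive, with $d(0)=0$. Thus,
$S=\{d<\sqrt m/2\}$ is an open neighborhood of $0$. By assumption, $G=S+K$
with $K$ compact, and $K\subseteq S+E$ for some finite $E$. Hence, each
$t\in G$ admits a $k\in E$ with $d(t-k)^2<m$. As $2(m-\re g)\le d^2$, we have
$\re g(t-k)>m/2$ for this $k$. Consequently,
\[
\sum_{k\in E}\tau_k|g|^2\ge m^2/4\qquad\text{on all of }G .
\]
By \eqref{eq:wiener} and \eqref{eq:shift}, the left side has mean $0$. This
contradiction shows that $\rho=0$.
\end{proof}

\begin{theorem}[Pure point diffraction]\label{thm:a}
Suppose that $\gamma$ exists along $\cA$. Then, $\widehat\gamma$ is pure
point if and only if $\mu$ is mean almost periodic along $\cA$.
\end{theorem}

\begin{proof}
The measures $\sigma_\varphi=|\widehat\varphi|^2\,\widehat\gamma$,
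$\varphi\in\Cc(G)$, are finite by \eqref{eq:FT}. Since the open sets
$\{\widehat\varphi\ne0\}$ cover $\widehat G$, they are all pure point exactly
when $\widehat\gamma$ is. Proposition~\ref{prop:dict}(a) and \eqref{eq:FT},
applied to the test function $\varphi-\tau_t\varphi$, give
\[
\|\mu*\varphi-\tau_t(\mu*\varphi)\|_{\be,\cA}^2
=\int_{\widehat G}|1-\chi(t)|^2\dd\sigma_\varphi(\chi).
\]
Now, apply Lemma~\ref{lem:wiener} to each $\sigma_\varphi$.
\end{proof}

\section{Besicovitch almost periodicity and consistent phases}\label{sec:bes}

In this section, we prove \eqref{eq:star} and read off part (b) of the Main
Theorem. Nothing from Section~\ref{sec:mean} is used.

\begin{lemma}[Bessel's identity]\label{lem:bessel}
Let $f$ be bounded and uniformly continuous.
\begin{itemize}
\item[(a)] If $f$ is Besicovitch almost periodic along $\cA$, the means
$M_\cA(|f|^2)$ and $M_\cA(f\overline\chi)$, $\chi\in\widehat G$, exist.
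\item[(b)] Whenever these means exist,
\[
\inf_{P\in\cT}\|f-P\|_{\be,\cA}^2
=M_\cA(|f|^2)-\sum_{\chi\in\widehat G}|M_\cA(f\overline\chi)|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given $\eps>0$, pick $P\in\cT$ with $\|f-P\|_{\be,\cA}<\eps$. For large
$n$, the triangle and Cauchy--Schwarz inequalities in $L^2(A_n)$ give
\[
\bigl|\av_{A_n}(|f|^2)^{1/2}-\av_{A_n}(|P|^2)^{1/2}\bigr|<\eps,\qquad
\bigl|\av_{A_n}(f\overline\chi)-\av_{A_n}(P\overline\chi)\bigr|<\eps .
\]
The terms with $P$ converge by \eqref{eq:orth}. As $\eps$ is arbitrary, the
terms with $f$ form Cauchy sequences.

\smallskip
\noindent(b) Write $b_\chi=M_\cA(f\overline\chi)$. For
$P=\sum_{\chi\in F}c_\chi\chi$ with $F$ finite, we expand the square and use
\eqref{eq:orth}:
\[
\|f-P\|_{\be,\cA}^2
=M_\cA(|f|^2)-\sum_{\chi\in F}|b_\chi|^2+\sum_{\chi\in F}|c_\chi-b_\chi|^2 .
\]
It remains to take the infimum over the $c_\chi$ and then over $F$.
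\end{proof}

\begin{theorem}[Pure point diffraction with consistent phases]\label{thm:b}
Properties {\rm(P1)--(P3)} hold along $\cA$ if and only if $\mu$ is
Besicovitch almost periodic along $\cA$.
\end{theorem}

\begin{proof}
Either condition implies that $\gamma$ and all $a_\chi$ exist. For the first,
this is part of (P1) and (P2). For the second, it follows from
Lemma~\ref{lem:bessel}(a) and Proposition~\ref{prop:dict}. We may therefore
assume their existence and set
\[
\nu=\sum_{\chi\in\widehat G}|a_\chi|^2\,\delta_\chi .
\]
Inserting the means from Proposition~\ref{prop:dict} into
Lemma~\ref{lem:bessel}(b), we arrive at \eqref{eq:star}:
\[
\inf_{P\in\cT}\|\mu*\varphi-P\|_{\be,\cA}^2
=(\gamma*\varphi*\widetilde\varphi)(0)
-\int_{\widehat G}|\widehat\varphi|^2\dd\nu
\qquad\text{for all }\varphi\in\Cc(G).
\]
In particular, these integrals are finite. Each character has a neighborhood
on which some $|\widehat\varphi|$ is bounded away from $0$. So, $\nu$ is
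finite on compact sets, and hence is a positive Radon measure.

By the formula, $\mu$ is Besicovitch almost periodic if and only if
\eqref{eq:FT} holds with $\nu$ in place of $\widehat\gamma$. As \eqref{eq:FT}
has only one solution, this means $\widehat\gamma=\nu$. That equality says
precisely that $\widehat\gamma$ is pure point and satisfies (P3).
\end{proof}

\begin{remark}[No countability is needed]
The proof of Theorem~\ref{thm:b} applies to van Hove \emph{nets} in any
locally compact Abelian group. One only has to take the supremum defining $D$
in Proposition~\ref{prop:dict} over a tail of the net. By contrast,
completeness with respect to the Besicovitch seminorm can fail for nets, as
is pointed out in \cite{LSS}.\exend
\end{remark}

\section{Weyl almost periodicity and independence of the van Hove sequence}
\label{sec:weyl}

In this section, we deduce part (c) of the Main Theorem from part (b). We
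begin with a description of the Weyl seminorm that is familiar from dynamics,
see \cite{LaS}. The double average in its proof also appears in the last
appendix of \cite{LSS}.

\begin{lemma}[The Weyl seminorm as a maximum]\label{lem:max}
For $h\in\Cb(G)$, one has $\|h\|_{\we,\cA}=\max_\cB\|h\|_{\be,\cB}$, where
$\cB$ runs through all van Hove sequences.
\end{lemma}

\begin{proof}
Set $u=|h|^2$ and $s_m=\sup_x\av_{x+A_m}(u)$, so that
$\|h\|_{\we,\cA}^2=\limsup_ms_m$. Fix $\cB=(B_n)$ and $m$, and choose a
compact $K=-K$ containing $A_m$. We average the inequality
$s_m\ge\av_{x+A_m}(u)$ over $x\in B_n$. By Fubini's theorem and
\eqref{eq:shift},
\[
s_m\ge\frac1{|A_m|}\int_{A_m}\av_{B_n}(\tau_{-k}u)\dd k
\ge\av_{B_n}(u)-\|u\|_\infty\frac{|\partial^KB_n|}{|B_n|}.
\]
Letting $n\to\infty$ and then $m\to\infty$ gives
$\|h\|_{\we,\cA}\ge\|h\|_{\be,\cB}$. Equality holds for $B_n=x_n+A_n$, where
$x_n$ is chosen with $\av_{x_n+A_n}(u)>s_n-1/n$.
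\end{proof}

\begin{theorem}[Consistent phases along all van Hove sequences]\label{thm:c}
The following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is Weyl almost periodic along $\cA$.
\item[(ii)] $\mu$ is Besicovitch almost periodic along every van Hove
sequence.
\item[(iii)] Properties {\rm(P1)--(P3)} hold along every van Hove sequence.
\end{itemize}
In this case, $\gamma$ and the $a_\chi$ are the same for all van Hove
sequences.
\end{theorem}

\begin{proof}
(ii)$\Longleftrightarrow$(iii) is Theorem~\ref{thm:b}, and
(i)$\Longrightarrow$(ii) follows from Lemma~\ref{lem:max}.

\smallskip
\noindent(ii)$\Longrightarrow$(i): Let $\varphi\in\Cc(G)$ and $P\in\cT$, and
set $h=\mu*\varphi-P$. Choose $\cB$ attaining the maximum in
Lemma~\ref{lem:max}. By (ii), $h$ is Besicovitch almost periodic along
$A_1,B_1,A_2,B_2,\dots$. By Lemma~\ref{lem:bessel}(a), the averages of
$|h|^2$ converge along this sequence, so they have the same limit along $\cA$
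and $\cB$. Thus,
\[
\|\mu*\varphi-P\|_{\we,\cA}=\|\mu*\varphi-P\|_{\be,\cB}
=\|\mu*\varphi-P\|_{\be,\cA}.
\]
By (ii) again, the infimum of the right side over $P\in\cT$ is $0$. This
proves (i).

\smallskip
Finally, under (iii), the limits defining $\gamma$ and $a_\chi$ exist along
the interlacing of any two van Hove sequences. Hence, they agree along the
two sequences.
\end{proof}

Theorems~\ref{thm:a}, \ref{thm:b} and~\ref{thm:c}, together with
Lemma~\ref{lem:p}, prove the Main Theorem.

\end{document}
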